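\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\newtheorem{theorem}{Theorem}

\title{Conjugacy growth of polycyclic groups\\ by counting greatest common divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hull, and independently Breuillard and Cornulier, proved that a virtually polycyclic group has exponential conjugacy growth unless it is virtually nilpotent. We give a short elementary proof. It uses no Lie groups, no algebraic number theory and no prior theorem on exponential growth. In a normal subgroup $\Z^k$ the greatest common divisor of the coordinates is a conjugacy invariant, and the pigeonhole principle forces it to take exponentially many values. The same argument gives a lower bound for the number of automorphism orbits, with an exponential rate independent of the generating set.
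\end{abstract}

\section{Introduction}

Let $P$ be a group with a finite generating set $S$. Its \emph{conjugacy growth function} $\gamma^c_P(n)$ is the number of conjugacy classes containing an element of word length at most $n$. Write $f\preceq g$ if there are constants $C,D$ with $f(n)\le Cg(Dn)$ for all $n\ge1$. A function $f$ is \emph{polynomially bounded} if $f\preceq n^d$ for some $d$, and \emph{exponential} if $2^n\preceq f\preceq 2^n$.

\begin{theorem}[Hull \cite{Hull}; Breuillard--Cornulier \cite{BC}]\label{main}
Let $P$ be a virtually polycyclic group. Then $\gamma_P^c$ is either polynomially bounded or exponential, and it is polynomially bounded if and only if $P$ is virtually nilpotent.
\end{theorem}

This extends Wolf's theorem on word growth \cite{Wolf} and confirms a case of a conjecture of Guba and Sapir \cite{GS}. The upper bounds are classical, so the content of the theorem is the exponential lower bound.

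\paragraph{Previous proofs.} We know of two.

Hull \cite{Hull} embeds a finite-index subgroup of $P$ as a lattice in a solvable Lie group. He then uses the structure theory of such lattices, the Milnor--\v Svarc lemma, Osin's work on the exponential radical \cite{Osin}, and Dirichlet's approximation theorem.

Breuillard and Cornulier \cite{BC} prove more. They treat all finitely generated virtually solvable groups, and bound the growth rate from below independently of $S$. They use a theorem of Groves \cite{Groves,Br} to map a finite-index subgroup to the affine group of a field, and specialize to a global field. The product formula and the logarithmic embedding of units then show that a unipotent conjugacy class has only polynomially many elements in a ball. Finally they invoke the known exponential word growth of the group. For polycyclic groups the reduction to the affine group is easier, but the argument still needs that reduction, the units of a number field, and exponential word growth.

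\paragraph{What is new.}
Section~\ref{proof} proves the lower bound without any of these tools. It does not even need the lemma, used in both earlier proofs, that compares the conjugacy growth of a group with that of a finite-index subgroup. About virtually polycyclic groups we use only three immediate consequences of the definition: their quotients are virtually polycyclic, their subgroups are finitely generated, and they have solvable normal subgroups of finite index. Wolf's exponential lower bound for word growth comes out as a corollary.

The new idea is the following count. Among $2^{kn}$ distinct vectors in $\Z^k$, and for any positive integer $q<2^n$, two are congruent modulo $q$. So every such $q$ divides the gcd of the coordinates of some nonzero difference. But $\operatorname{lcm}(1,\dots,2^n-1)$ is \emph{doubly} exponential in $n$. If the vectors have only exponential size, their differences must therefore have exponentially many gcds. Since the gcd is invariant under all of $\GL_k(\Z)$, we need not know the structure of the group that acts on $\Z^k$.

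Section~\ref{extra}, which is not needed for Theorem~\ref{main}, shows that the method also recovers the uniformity of \cite{BC} for virtually polycyclic groups, and extends it to automorphism orbits.

\paragraph{Borrowed ideas.}
Passing to a quotient all of whose proper quotients are virtually nilpotent is a standard device; compare \cite{Groves,Br}. Step~2 is a form of the classical trace arguments of Burnside and Kolchin. The words with exponents $0$ and $1$ in Step~3 go back to Milnor \cite{Milnor}. Hull already separates conjugacy classes by divisibility, using the multiples of one carefully chosen vector. The integral that gives Chebyshev's bound for the least common multiple is due to Gelfond and Schnirelman, and was rediscovered by Nair; see \cite{Nair,Pr}. That bound plays a similar role in quantitative residual finiteness \cite{BR}. All of these arguments are written out below.

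\section{Proof of Theorem \ref{main}}\label{proof}

The number $\gamma^c_P(n)$ is at most the size of the ball of radius $n$. This size is always $\preceq 2^n$, and it is polynomially bounded for every finitely generated virtually nilpotent group \cite{Wolf}. So we assume that $P$ is not virtually nilpotent, and prove that $2^n\preceq\gamma^c_P$.

\subsection*{Step 1. A normal subgroup $\Z^k$}

Subgroups of $P$ are finitely generated, so they satisfy the ascending chain condition. Choose a normal subgroup $N$ maximal such that $G=P/N$ is not virtually nilpotent. Generate $G$ by the image of $S$. Then $\gamma^c_G\le\gamma^c_P$, so it suffices to treat $G$. We claim that
\begin{equation}\label{centre}
\text{every normal subgroup $H$ of finite index in $G$ has trivial centre.}
\end{equation}
Otherwise $G/Z(H)$ is virtually nilpotent by the choice of $N$, and hence so is $H/Z(H)$. A central extension of a nilpotent group is nilpotent, so $H$, and therefore $G$, is virtually nilpotent. This is a contradiction.

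The infinite group $G$ has a solvable normal subgroup of finite index. Let $A$ be the last nontrivial term of the derived series of that subgroup. Then $A$ is a finitely generated abelian normal subgroup of $G$. Its torsion subgroup $T$ is finite and normal in $G$, so the centralizer $C_G(T)$ is normal of finite index. As $T$ lies in the centre of $C_G(T)$, it is trivial by \eqref{centre}. We may thus identify $A$ with $\Z^k$, where $k\ge1$. Let $\rho\colon G\to\GL_k(\Z)$ be the action by conjugation, $\rho(g)a=gag^{-1}$.

\subsection*{Step 2. An eigenvalue of modulus at least $2$}

The subgroup
\[
H=\{g\in G:\rho(g)\equiv I \pmod{3k}\}
\]
is normal, has finite index, and contains $A$. By \eqref{centre}, $\rho(H)$ fixes no nonzero vector of $\Z^k$, and hence none of $\Q^k$.

Let $R$ be the $\Q$-span of the matrices $\rho(h)-I$ with $h\in H$. It is closed under multiplication, because $(X-I)(Y-I)=(XY-I)-(X-I)-(Y-I)$. Take a minimal nonzero $R$-invariant subspace $W\subseteq\Q^k$ and a nonzero $w\in W$. The subspace $Rw\subseteq W$ is $R$-invariant, and it is nonzero because $\rho(H)$ does not fix $w$. So $Rw=W$, and $Xw=w$ for some $X\in R$. This $X$ is not nilpotent, so by Newton's identities some positive power of $X$ has nonzero trace.

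That power lies in $R$, so $\tr(\rho(h)-I)\ne0$ for some $h\in H$. This trace is a multiple of $3k$, so one of the $k$ eigenvalues of $\rho(h)-I$ has modulus at least $3$. Hence $M=\rho(h)$ has an eigenvalue $\lambda\in\C$ with $|\lambda|\ge2$.

\subsection*{Step 3. Counting greatest common divisors}

Choose a nonzero complex row vector $\varphi$ with $\varphi M=\lambda\varphi$, and $a\in A$ with $\varphi a\ne0$. For $n\ge1$ consider the $2^{kn}$ sums
\begin{equation}\label{sums}
\sum_{i=0}^{kn-1}\varepsilon_iM^ia\in\Z^k,\qquad \varepsilon_i\in\{0,1\}.
\end{equation}
They are distinct, since $\varphi$ maps them to $(\sum_i\varepsilon_i\lambda^i)\,\varphi a$, and $|\lambda|^j>\sum_{i<j}|\lambda|^i$ for every $j\ge0$.

The difference of two distinct sums is a nonzero vector $\sum_i\delta_iM^ia$ with $\delta_i\in\{0,\pm1\}$. Its coordinates have absolute value at most $2^{Cn}$, where $C>0$ depends only on $M$ and $a$. As an element of $G$ it equals
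\[
(a^{\delta_0}h)(a^{\delta_1}h)\cdots(a^{\delta_{kn-1}}h)\,h^{-kn},
\]
so it has word length at most $Ln$, where $L=k(|a|_S+2|h|_S)$.

Take the gcd of the coordinates of each such difference, and let $d_1,\dots,d_r$ be the distinct positive integers that occur. Since $\GL_k(\Z)$ preserves the gcd, vectors with different gcds are not conjugate in $G$. Thus
\[
\gamma^c_G(Ln)\ge r\qquad\text{and}\qquad D:=d_1\cdots d_r\le 2^{Cnr}.
\]

If $1\le q<2^n$, then $\Z^k/q\Z^k$ has fewer than $2^{kn}$ elements. So two of the sums \eqref{sums} are congruent modulo $q$, and $q$ divides some $d_i$. Writing $2^n-1=2m+1$, we see that $D$ is divisible by each of $1,2,\dots,2m+1$. Now the integral
\[
J=\int_0^1x^m(1-x)^m\,dx
\]
is an integer combination of $1,\frac12,\dots,\frac1{2m+1}$, and $0<J\le4^{-m}$. So $DJ$ is a positive integer, and $D\ge4^m=2^{2^n-2}$. Comparing the two bounds on $D$ gives
\begin{equation}\label{bound}
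\gamma^c_G(Ln)\ \ge\ r\ \ge\ \frac{2^n-2}{Cn}.
\end{equation}
In particular $\gamma^c_G(2Ln)\ge2^n$ for all large $n$. Hence $2^n\preceq\gamma^c_G\le\gamma^c_P$, and Theorem~\ref{main} is proved. \qed

\section{A complement: automorphism orbits and uniformity}\label{extra}

Let $\alpha_{P,S}(n)$ be the number of $\Aut(P)$-orbits containing an element of $S$-length at most $n$. This is the \emph{automorphic growth function} studied by Elliott, Evetts and Levine \cite{EEL}. It is a lower bound for the conjugacy growth function.

\begin{theorem}\label{uniform}
Let $P$ be virtually polycyclic and not virtually nilpotent. There is $\eta>0$ such that, for every finite generating set $S$ of $P$,
\[
\liminf_{n\to\infty}\frac1n\log\alpha_{P,S}(n)\ge\eta .
\]
\end{theorem}

For word growth of polycyclic groups, uniformity was proved by Alperin \cite{Al} and independently by Osin. For conjugacy growth it is in \cite{BC}. To our knowledge the statement for automorphism orbits is new.

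\begin{proof}
\emph{Automorphisms.} In Step~1, choose $N$ maximal among the \emph{characteristic} subgroups for which $G=P/N$ is not virtually nilpotent. Automorphisms of $P$ induce automorphisms of $G$. Hence $\alpha_{P,S}\ge\alpha_{G,S}$, and characteristic subgroups of $G$ have characteristic preimages in $P$. So the quotient of $G$ by any nontrivial characteristic subgroup is virtually nilpotent, and \eqref{centre} holds for characteristic $H$.

Take the solvable finite-index subgroup of $G$ to be characteristic, by intersecting the finitely many subgroups of the same index. Then $A$, $T$, $C_G(T)$ and $H=C_G(A/3kA)$ are all characteristic, and Steps 1--3 apply unchanged. The gcd on $A$ is now $\Aut(G)$-invariant, so \eqref{bound} holds with $\alpha_{G,S}$ in place of $\gamma^c_G$. As $\alpha_{G,S}$ is nondecreasing, the lower limit in the theorem is at least $(\log2)/L$, whatever the value of $C$.

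It remains to choose $a$ and $h$ of \emph{bounded} length, meaning bounded independently of $S$. Note that $G$, $A$, $H$ and $R$ do not depend on $S$. We use Schreier's lemma: a subgroup of finite index $t$ is generated by its elements of length at most $2t-1$.

\emph{A short nontrivial element of $A$.} Fix a finite-index subgroup $K\supseteq A$ of $G$ such that $K/A$ is nilpotent, of class at most $c$ say. The group $K$ is not nilpotent, so some left-normed commutator $b$ of weight $c+1$ in its bounded-length generators is nontrivial. Then $b$ lies in $A$ and has bounded length.

\emph{Short elements spanning $R$.} Let $U$ be the set of elements of $H$ of length at most $2[G:H]-1$. It is symmetric, contains $1$ and generates $H$. Let $R_j$ be the span of the matrices $\rho(u)-I$ with $u\in U^j$. These spaces increase, their union is $R$, and $R_{j+1}=R_1+\sum_{u\in U}\rho(u)R_j$. So the chain is constant as soon as two consecutive terms agree. Since $\dim R\le k^2$, we get $R_{k^2}=R$.

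\emph{Choice of $h$ and $a$.} Apply the argument of Step~2 to the nonzero $R$-invariant subspace $V=Rb$ in place of $\Q^k$. It shows that $X\mapsto\tr(X|_V)$ is not identically zero on $R$. Hence $\tr((\rho(h)-I)|_V)\ne0$ for some $h\in U^{k^2}$. This trace is a multiple of $3k$, because $(\rho(h)-I)/(3k)$ maps the lattice $V\cap\Z^k$ into itself. As $\dim V\le k$, the matrix $M=\rho(h)$ has an eigenvalue $\lambda$ on $V\otimes\C$ with $|\lambda|\ge2$.

Let $\varphi$ be a nonzero linear form on $V\otimes\C$ with $\varphi M=\lambda\varphi$. The elements $(\rho(u)-I)b=ubu^{-1}b^{-1}$ with $u\in U^{k^2}$ span $V$, so one of them, $a$, has $\varphi a\ne0$. Both $a$ and $h$ have bounded length. Step~3 applies to them, since it evaluates $\varphi$ only on the sums \eqref{sums}, and these lie in $V$.
\end{proof}

\end{document}
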